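\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{upgreek}
\usepackage{bm}

\newtheorem{theorem}{Theorem}

\newcommand{\sig}{\mathscr S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\DF}[1]{\text{$#1$-$\mathrm{DF}$}}
\newcommand{\DCF}[1]{\text{$#1$-$\mathrm{DCF}$}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title{Taylor Series and Companionability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C10, 03C60, 12H05, 13N15}

\begin{abstract}
By a theorem of Kasal and Pierce, a differentially closed field of
characteristic zero remains differentially closed when one of its
commuting derivations is forgotten.  Consequently the theory of fields
of characteristic zero with a countable infinity of commuting
derivations has a model-companion, which is complete, eliminates
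quantifiers, and is stable but not superstable.  We obtain the theorem
from one formula.  Taylor series can be formed even for derivations
that do not commute, if these are applied in a fixed order; and the
resulting embedding respects each derivation on any subfield where it
and its predecessors act as commuting derivations.
\end{abstract}

\maketitle

A \textbf{derivation} of a ring is an additive map $\partial$ from the
ring to itself such that
$\partial(ab)=\partial a\cdot b+a\cdot\partial b$.  For $m$ in
$\upomega$, let $\sig_m$ be the signature
$\{0,1,-,+,{}\cdot{},\partial_0,\dots,\partial_{m-1}\}$, and let
$\DF m$ be the theory, in this signature, of fields on which the
$\partial_i$ are commuting derivations.  Theories are understood to be
deductively closed.  The union of the $\DF m$ is $\DF{\upomega}$, and
a subscript $0$ on any of these theories means that the characteristic
is required to be zero.  All of them are $\forall\exists$.

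A theory $T^*$ is a \textbf{model-companion} of a theory $T$ of the
same signature if the two contain the same universal sentences (so that
each model of either embeds in a model of the other), and every formula
is equivalent modulo $T^*$ to an existential formula.  A model of $T$
is \textbf{existentially closed} if it contains a solution of every
quantifier-free formula over it that has a solution in some larger
model of $T$.  When $T$ is $\forall\exists$ and has a model-companion,
the models of the latter are exactly the existentially closed models of
$T$ \cite{ES}.

McGrail \cite{McGrail} showed that $\DF m_0$ has a model-companion,
$\DCF m_0$, and that this is complete, admits elimination of
quantifiers, and is $\upomega$-stable.  (When $m=0$, it is the theory
of algebraically closed fields of characteristic zero.)  These facts
concern one $m$ at a time.  Taking them as given, as we also shall,
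Kasal and Pierce \cite[Thm~6]{KP} proved
\begin{equation}\label{eqn:main}
\DCF m_0\subseteq\DCF{(m+1)}_0,
\end{equation}
and deduced that $\DF{\upomega}_0$ has a model-companion.  Their
result is Theorem~\ref{thm:main} below.  Nearly all of the work in
proving it goes into an algebraic embedding theorem, and our
contribution is a short proof of this (Theorem~\ref{thm:taylor}).  The
surrounding model theory is in substance that of \cite{KP}; we give it
in full, so that nothing need be quoted from there.

The passage from \eqref{eqn:main} to infinitely many derivations is
formal.  It is made by \cite[Thm~1]{KP} and the remarks that follow it,
where the observations are credited also to Medvedev.

\begin{theorem}\label{thm:chain}
Let $T_0\subseteq T_1\subseteq\dotsb$ be theories in countable
signatures, with model-companions such that
$T_0^*\subseteq T_1^*\subseteq\dotsb$.  Then $\bigcup_mT_m^*$ is the
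model-companion of $\bigcup_mT_m$.  If each $T_m^*$ is complete, admits
elimination of quantifiers, and is $\upomega$-stable, then
$\bigcup_mT_m^*$ is complete, admits elimination of quantifiers, and is
$\kappa$-stable for every infinite $\kappa$ such that
$\kappa^{\aleph_0}=\kappa$.
\end{theorem}

\begin{proof}
By compactness, both unions are deductively closed, and each is
consistent if its members are.  They contain the same universal
sentences, because $T_m$ and $T_m^*$ do.  Any formula belongs to the
signature of some $T_m^*$, and modulo this theory it is already
equivalent to an existential formula.  The same remark gives
completeness and elimination of quantifiers.  Finally, a complete type
over a set of infinite size $\kappa$ is determined by its restrictions
to the signatures of the $T_m^*$.  By $\upomega$-stability, there are
at most $\kappa$ possibilities for each restriction, and hence at most
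$\kappa^{\aleph_0}$ for the type.
\end{proof}

Some use will have to be made of the characteristic, because of the
next result.  This is \cite[Thm~3]{KP}, and the proof is the one given
there, with compactness in place of an ultraproduct.

\begin{theorem}\label{thm:p}
There is no model-companion of $\DF{\upomega}$.
\end{theorem}

\begin{proof}
Suppose $T^*$ is one, and fix a prime $p$.  Let $K$ be a model of $T^*$
of characteristic $p$, and let $a$ be an element annihilated by every
$\partial_i$.  Acting on coefficients, the $\partial_i$ become
commuting derivations of $K[X]$ that annihilate $X^p-a$.  If $a$ were
not a $p$-th power in $K$, then $K[X]/(X^p-a)$ would thus be a model of
$\DF{\upomega}$, extending $K$, in which $a$ is a $p$-th power.  Since
$K$ is existentially closed, $a$ must be a $p$-th power in $K$.  By
compactness then, for some $n$, in all models of $T^*$ of
characteristic $p$, every element annihilated by
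$\partial_0,\dots,\partial_{n-1}$ is a $p$-th power.  Now equip
$\F_p(x)$ with $\partial_n=\mathrm d/\mathrm dx$, the other
$\partial_i$ being zero, and embed it in a model of $T^*$.  There $x$
is a $p$-th power, which is absurd, since $\partial_nx=1$.
\end{proof}

In characteristic zero, the problem behind \eqref{eqn:main} is as
follows.  A field $K$ has $m+1$ commuting derivations, and the first
$m$ of them extend to commuting derivations of a larger field $L$.  We
want a still larger field on which all $m+1$ are defined and commute.

Several solutions are known.  Kasal and Pierce treat the elements of
$L$ one at a time, adjoining the derivatives of each by recursion along
a well-ordering of $\upomega^{m+1}$, checking commutation at every
step, and then amalgamating.  Alternatively, one can enlarge $L$ to a
model of $\DCF m_0$ and appeal to a theorem of Kolchin
\cite[ch.~0, \S4]{Kolchin}, in the form given by Le\'on S\'anchez
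\cite[\S2]{LS}, whereby the last derivation extends to this model and
still commutes with the others.  That theorem, like its generalization
by Le\'on S\'anchez and Moosa \cite{LSM}, rests on the theory of
characteristic sets of differential ideals.  The most elementary
construction that we know of occurs in Landesman's study of free
extensions \cite[\S3]{Landesman}: one adjoins independent derivatives
to the members of a transcendence basis, defines all of the derivations
on the result, and verifies that they commute.

In each case, the effort goes into making derivations commute.  We
avoid this by mapping $L$ into a field whose derivations commute to
begin with, namely the partial derivatives on formal power series.  For
commuting derivations, the map below is the classical \emph{Taylor
morphism}; see for example \cite{LST}.  The point here, which we have
not seen made elsewhere, is that the same formula solves our problem
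when the last derivation is extended to $L$ with no regard for the
others.  All that we need to know is that a derivation of a field of
characteristic zero extends to every larger field
\cite[ch.~II, \S17]{ZS}: one sends a transcendence basis to $0$, and
what remains is a separable algebraic extension.

If $\sigma\in\upomega^{m+1}$, we write $\sigma!$ for
$\sigma(0)!\dotsm\sigma(m)!$ and $t^{\sigma}$ for
$t_0^{\sigma(0)}\dotsm t_m^{\sigma(m)}$.  If $i\leq m$, then $\bm i$ is
the element of $\upomega^{m+1}$ with $1$ in place $i$ and $0$ in the
other places.

\begin{theorem}\label{thm:taylor}
Let $K$ be a model of $\DF{(m+1)}_0$, and let $L$ be a model of
$\DF m_0$ that extends the reduct of $K$ to $\sig_m$.  Let $M$ be the
fraction field of $L[[t_0,\dots,t_m]]$, made into a model of
$\DF{(m+1)}_0$ by the derivations $\partial/\partial t_i$.  Then there
is an $\sig_m$-embedding $\tau$ of $L$ in $M$ whose restriction to $K$
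is an $\sig_{m+1}$-embedding.
\end{theorem}

\begin{proof}
Extend $\partial_m$ to a derivation of $L$ in any way.  For $a$ in $L$,
define
\begin{equation}\label{eqn:tau}
\tau(a)=\sum_{\sigma\in\upomega^{m+1}}
\frac{\partial^{\sigma}a}{\sigma!}\,t^{\sigma},
\qquad\text{where}\qquad
\partial^{\sigma}=
\partial_m^{\sigma(m)}\dotsm\partial_1^{\sigma(1)}\partial_0^{\sigma(0)},
\end{equation}
so that $\partial_m$ is applied last.  Using the Leibniz rule for
$\partial_0^{\sigma(0)}$, then for $\partial_1^{\sigma(1)}$, and so on,
without ever interchanging two derivations, we get
\begin{equation*}
\frac{\partial^{\sigma}(ab)}{\sigma!}
=\sum_{\xi+\eta=\sigma}
\frac{\partial^{\xi}a}{\xi!}\cdot\frac{\partial^{\eta}b}{\eta!}.
\end{equation*}
Thus $\tau$ is multiplicative.  It is also additive, and $\tau(1)=1$;
so it is an embedding of fields.

The coefficients of $t^{\sigma}/\sigma!$ in $\tau(\partial_ia)$ and in
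$\partial\tau(a)/\partial t_i$ are, respectively,
$\partial^{\sigma}\partial_ia$ and $\partial^{\sigma+\bm i}a$.  To turn
the former into the latter, we have only to move $\partial_i$ past
powers of $\partial_0,\dots,\partial_{i-1}$.  If $i<m$, we can do this
for all $a$ in $L$.  If $i=m$, we can do it for all $a$ in $K$, since
$K$ is closed under all of the derivations, and they commute there.
\end{proof}

Let $\DCF{\upomega}_0$ be the union of the theories $\DCF m_0$.  We can
now prove the theorem of Kasal and Pierce.

\begin{theorem}\label{thm:main}
The inclusion \eqref{eqn:main} holds for every $m$ in $\upomega$, and
$\DCF{\upomega}_0$ is the model-companion of $\DF{\upomega}_0$.  It is
complete, it admits elimination of quantifiers, and it is stable, but
not superstable.
\end{theorem}

\begin{proof}
Let $K\models\DCF{(m+1)}_0$.  Suppose $\phi$ is a quantifier-free
formula of $\sig_m$, and $\bm c$ is a tuple from $K$, and
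$\phi(\bm x,\bm c)$ has a solution $\bm b$ in a model $L$ of $\DF m_0$
that extends the reduct of $K$.  With $\tau$ and $M$ as in
Theorem~\ref{thm:taylor}, we have $M\models\phi(\tau\bm b,\tau\bm c)$.
The $\sig_{m+1}$-substructure $\tau(K)$ of $M$ is isomorphic to $K$, so
it is existentially closed.  Hence $\phi(\bm x,\tau\bm c)$ has a
solution in $\tau(K)$, and therefore $\phi(\bm x,\bm c)$ has one in
$K$.  Thus the reduct of $K$ is an existentially closed model of
$\DF m_0$, that is, a model of $\DCF m_0$.  This gives
\eqref{eqn:main}.

Theorem~\ref{thm:chain} now yields everything but the failure of
superstability.  For this, let $C$ be a field of characteristic zero
and of infinite size $\kappa$, and adjoin an indeterminate $x_s$ for
each $s$ in $C^{\upomega}$.  On the resulting field, let $\partial_i$
be the derivation that is zero on $C$ and takes each $x_s$ to $s(i)$.
The bracket of two of these derivations vanishes on $C$ and at each
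$x_s$, so it is zero.  We thus have a model of $\DF{\upomega}_0$.  In a
model of $\DCF{\upomega}_0$ that extends it, the $x_s$ realize
$\kappa^{\aleph_0}$ distinct types over $C$.  Since
$\kappa^{\aleph_0}>\kappa$ whenever $\kappa$ has countable cofinality,
$\DCF{\upomega}_0$ fails to be $\kappa$-stable for arbitrarily large
$\kappa$.
\end{proof}

When $m>0$, one cannot in general do without enlarging $L$ in
Theorem~\ref{thm:taylor} \cite[Thm~7]{KP}.  A small example shows how
\eqref{eqn:tau} supplies what is missing.  Let $m=1$, and let $K$ be
$\Q(x,y)$, with $\partial_0=\partial/\partial x$ and
$\partial_1=\partial/\partial y$.  Let $L=K(b)$, where $b$ is
transcendental and $\partial_0b=(y/x)b$; so $b$ behaves like $x^y$.  If
an extension of $\partial_1$ to $L$ commuted with $\partial_0$, then
$u=\partial_1b/b$ would satisfy $\partial_0u=1/x$.  So would the
constant term of $u$, when $u$ is expanded as a Laurent series in $b$
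over $K$; but $1/x$ has no antiderivative in $K$.  Nonetheless, we may
simply put $\partial_1b=0$.  Then \eqref{eqn:tau} gives
\begin{align*}
\tau(x)&=x+t_0,&
\tau(y)&=y+t_1,&
\tau(b)&=b\,\Bigl(1+\frac{t_0}x\Bigr)^{y+t_1},
\end{align*}
and the logarithmic derivative of $\tau(b)$ with respect to $t_1$ is
$\log(1+t_0/x)$, which is the required antiderivative of $1/\tau(x)$.

\end{document}
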